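\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EA}{\mathsf{EA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\mCon}{m\mathsf{Con}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rst}{{\upharpoonright}}

\title{Exact conditions for descending sequences in reflection hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montalb\'an and Shavrukov asked whether there is a $0'$-recursive sequence of $2$-consistent r.e.\ theories in which every member proves the $2$-consistency of its successor. We show that there is, even when the successor must be named by its index, and that the sequence can be taken low. For each of the three encodings studied by \L{}e\l{}yk and Walsh, we determine all triples $\langle T,\Gamma,m\rangle$ for which a $\Gamma$-definable descending sequence of $m$-consistent extensions of $T$ exists. For $m\geq2$, a non-uniform sequence exists exactly when $\Gamma\supseteq\Pi_{m-1}$ and $T$ remains $m$-consistent through $\omega\cdot(\lfloor m/2\rfloor+1)$ iterations of $m$-consistency. A degree below $0'$ computes such a sequence for $m=2$ over every sound theory if and only if it is not low$_2$.
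\end{abstract}

\maketitle

\section{Introduction}

By G\"odel's second incompleteness theorem, the relation ``$T$ proves the consistency of $U$'' has no cycles among consistent r.e.\ extensions of elementary arithmetic $\EA$. It does have infinite descending sequences. H.~Friedman, Smory\'nski and Solovay showed that these can be recursive and can consist of sound theories; see \cite{Lin,Smo}.

For stronger reflection principles, descent is harder to arrange. A theory is \emph{$m$-consistent} if it is consistent with the true $\Pi_m$ sentences. By an \emph{$m$-sequence over $T$} we mean a sequence $(T_n)_{n\in\N}$ of $m$-consistent r.e.\ extensions of $T$ in which $T_n$ proves the $m$-consistency of $T_{n+1}$. The first obstruction appears at $m=2$ \cite[Theorems 3.4 and 3.8]{PW}.

\begin{theorem}[Pakhomov--Walsh]
Over $\EA$ there is a recursive $1$-sequence, but there is no recursive $2$-sequence.
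\end{theorem}

Montalb\'an and Shavrukov then asked whether a $2$-sequence can be recursive in $0'$, or in $0''$ \cite[Question 3.10]{PW}. \L{}e\l{}yk and Walsh \cite{LW} pointed out that the question has several readings. For each reading they asked which triples $\langle T,\Gamma,m\rangle$ admit a $\Gamma$-definable $m$-sequence over $T$. We answer these questions in full.

\subsection{Encoding Sequences}

A formula $\tau(n,x)$ can present a sequence of theories by \emph{slices}, saying that $x$ is an axiom of $T_n$, or by \emph{indices}, saying that $x$ is the index of $T_n$. In a \emph{uniform} sequence, $T_n$ proves the $m$-consistency of whichever theory $\tau$ puts in position $n+1$. In a \emph{non-uniform} sequence, $T_n$ proves $\mCon(k)$ for the actual index $k$ of $T_{n+1}$. This last notion does not mention $\tau$, and it is the literal reading of the question of Montalb\'an and Shavrukov.

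Let $m\geq 2$. Over sufficiently sound extensions of $\mathsf{B\Sigma}_m$, \L{}e\l{}yk and Walsh construct uniform $m$-sequences with $\Pi_{m-1}$ slices and with $\Pi_m$ indices. They show that $\Sigma_{m-1}$ slices and $\Sigma_m$ indices are impossible. For non-uniform sequences they have only a negative result: no $\Sigma_m$-definable one is \emph{pointwise provably inhabited} (PPI), that is, satisfies $T_n\vdash\exists x\,\tau(n+1,x)$ for all $n$. Since $0'$-recursive sequences are $\Sigma_2$-definable, removing the PPI hypothesis would give a negative answer to the question about $0'$. We show that it cannot be removed.

\subsection{A Summary of the Main Results}

Our conditions on the base theory involve iterated reflection. Let $U^\omega$ result from $U$ by adding all finite iterations of the $m$-consistency of $U$. Let $T^{[1]}$ result from $T$ by adding these iterations only for the finite subtheories of $T$, and put $T^{[j+1]}=(T^{[j]})^\omega$. If $T$ is finitely axiomatized, $T^{[j]}$ is stage $\omega\cdot j$ of the progression of iterated $m$-consistency over $T$. If $T$ is sound, so are all of these theories. Throughout,
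\[r=\lfloor m/2\rfloor+1,\]
and $\Gamma$ is one of the classes $\Sigma_k$, $\Pi_k$.

\begin{theorem}\label{main}
Let $T$ be an r.e.\ extension of $\EA$, and let $m\geq2$.
\begin{enumerate}
\item There is a $\Gamma$-definable non-uniform $m$-sequence over $T$ if and only if $\Gamma\supseteq\Pi_{m-1}$ and $T^{[r]}$ is $m$-consistent. For PPI sequences the same holds with $\Pi_m$ in place of $\Pi_{m-1}$.
\item For $\Gamma\subseteq\Sigma_{m+1}$, there is a $\Gamma$-definable uniform index $m$-sequence over $T$ if and only if $\Gamma\supseteq\Pi_m$ and $T^\omega$ is $m$-consistent.
\item For $\Gamma\subseteq\Sigma_{m+1}$, there is a $\Gamma$-definable slice $m$-sequence over $T$ if and only if $\Gamma\supseteq\Pi_{m-1}$ and $T^{[1]}$ is $m$-consistent.
\end{enumerate}
\end{theorem}

The triples not covered here are settled in \S\ref{remaining}. For $m\leq1$ the three conditions collapse to one, and for $\Gamma\supseteq\Pi_{m+1}$ the uniform notions degenerate.

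\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Approach} & \textbf{Attained} & \textbf{Excluded} & \textbf{Must be $m$-consistent}\\
\hline
Slices & $\Pi_{m-1}$ & $\Sigma_{m-1}$ & $T^{[1]}$\\
\hline
Indices, uniform & $\Pi_m$ & $\Sigma_m$ & $T^\omega$\\
\hline
Indices, non-uniform & $\Pi_{m-1}$ & $\Sigma_{m-1}$ & $T^{[r]}$\\
\hline
Indices, non-uniform, PPI & $\Pi_m$ & $\Sigma_m$ & $T^{[r]}$\\
\hline
\end{tabular}
\medskip
\caption{The classification for $m\geq2$}
\end{table}

The column of excluded classes is due to \L{}e\l{}yk and Walsh or follows at once from their work. In the first two rows the attained classes are also theirs. There our contribution is to replace $\mathsf{B\Sigma}_m$ by $\EA$ and to find the necessary and sufficient condition on $T$. In the last two rows both the existence of the sequences and the condition on $T$ are new. The ordinal $\omega\cdot r$ in that condition cannot be lowered (Proposition \ref{sharp}).

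A sequence with a $\Pi_1$ graph is $0'$-recursive, so Theorem \ref{main} answers Montalb\'an and Shavrukov affirmatively. We can say much more about the oracles that suffice. Here is the case $m=2$ of Theorems \ref{singleton} and \ref{degrees}, for non-uniform sequences.

\begin{theorem}\label{intro-degrees}
A set $X\leq_T0'$ computes a $2$-sequence over every sound r.e.\ extension of $\EA$ if and only if $X$ is not low$_2$. If there is any $2$-sequence over $T$, then some low r.e.\ set computes one.
\end{theorem}

We do not characterize the oracles that suffice among arbitrary Turing degrees.

Several ideas come from earlier work. The uniform constructions simplify those of \cite{LW}, which adapt a technique of Visser \cite{Vis}. The arguments from the second incompleteness theorem follow \cite{PW}. Passing from well-founded to ill-founded progressions by a definability argument goes back to Feferman and Spector \cite{FS}. The search procedure in \S\ref{general} is a variant of Sch\"utte's deduction chains. Pakhomov, Rathjen and Rossegger \cite{PRR} combine these chains with iterated reflection, and their sharp bounds for Feferman's completeness theorem also advance once for every two quantifiers.

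\subsection{Outline of the Paper}

We collect definitions and lemmas in \S\ref{prelim}. Slices are treated in \S\ref{slices} and indices in \S\ref{indices}. A short answer to the question of Montalb\'an and Shavrukov can be read independently in \S\ref{sound}. Turing degrees are the subject of \S\ref{turing}.

\section{Preliminaries}\label{prelim}

\subsection{Reflection Principles}

Our language contains exponentiation, \emph{elementary} means $\Sigma_0$, and we identify $\EA$ with a single $\Pi_2$ sentence axiomatizing it. A \emph{theory} is an index $U$ of an r.e.\ set of sentences, and $U\rst s$ is the conjunction of the axioms enumerated by stage $s$. We formalize ``$U$ proves $\varphi$'' as ``some $U\rst s$ logically implies $\varphi$.'' This is the smooth provability of \cite{PW}. It agrees with ordinary provability over $\mathsf{B\Sigma}_1$.

A sentence is identified with the canonical theory having it as its only axiom, and $U+\varphi$ is formed canonically. The \emph{padded} theory $U\langle y\rangle$ is $U+(\underline y=\underline y)$; we assume that $U$ and $y$ can be read off from it elementarily. One theory \emph{extends} another if it proves all of its axioms. We fix $m\geq0$ and an r.e.\ extension $T$ of $\EA$, and write $F_s=\EA\wedge T\rst s$.

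The $\Pi_{m+1}$ formula $\mCon(U)$ says that $U$ is consistent with every true $\Pi_m$ sentence. For $m=0$ it is $\Con(U)$. We use the following standard facts; see \cite[\S2]{Bek}.

\begin{lemma}\label{basic}
Let $\sigma(x)$ be $\Sigma_{m+1}$ and let $\pi(x)$ be $\Pi_{m+1}$. Provably in $\EA$, for all theories $U,V$:
\begin{enumerate}
\item[(a)] $\mCon(V)$ holds if and only if $\mCon(V\rst s)$ holds for all $s$. If $\mCon(U)$ and $U$ proves every $V\rst s$, then $\mCon(V)$.
\item[(b)] If $U\vdash\EA$, $\mCon(U)$ and $\sigma(x)$, then $\mCon(U+\sigma(\dot x))$.
\item[(c)] If $U\vdash\EA$, $\mCon(U)$ and $U\vdash\pi(\dot x)$, then $\pi(x)$.
\end{enumerate}
\end{lemma}

It follows that if $U\vdash\EA$ is $m$-consistent, then so is $U+\neg\mCon(U)$. Otherwise $U+\pi\vdash\mCon(U)$ for a true $\Pi_m$ sentence $\pi$, and by (b) the consistent theory $U+\pi$ proves its own consistency.

\begin{definition}
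Let $U\vdash\EA$. We write $U\vdash_i\varphi$ if $U+\pi\vdash\varphi$ for some true $\Pi_i$ sentence $\pi$. We write $U\sqsupseteq_iV$ if $U\vdash_iV\rst s$ for every $s$.
\end{definition}

We formalize $\vdash_0$ as provability. For $i\geq1$ we formalize $U\vdash_i\varphi$ by saying that, for some $p$, $\True_{\Pi_i}(p)$ holds and $U\vdash\True_{\Pi_i}(\dot p)\to\varphi$. Thus $\vdash_i$ is $\Sigma_{i+1}$ and $\sqsupseteq_i$ is $\Pi_{i+2}$. Parts (a) and (b) of Lemma \ref{basic}, applied to each $V\rst s$, give the following.

\begin{lemma}\label{transfer}
Let $i\leq m$. Provably in $\EA$, if $U\vdash\EA$, $U\sqsupseteq_iV$ and $\mCon(U+\varphi)$, then $\mCon(V+\varphi)$. In particular, $\mCon(U)$ then implies $\mCon(V)$.
\end{lemma}

\subsection{Iterated Reflection}

\begin{definition}
Put $\mCon^0(U)=\top$ and $\mCon^{k+1}(U)=\mCon(U+\mCon^k(U))$. Define
\begin{align*}
U^\omega&=U+\{\mCon^k(U):k\in\N\},\\
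T^{[1]}&=T+\{\mCon^k(F_s):k,s\in\N\},\\
T^{[j+1]}&=(T^{[j]})^\omega.
\end{align*}
\end{definition}

We fix an index for each of these theories; our proofs work for any choice.

\begin{remark}
By Lemma \ref{basic}(c), $T^\omega$ is $m$-consistent exactly when every $\mCon^k(T)$ is true. This is equivalent to the hypothesis used in \cite{LW}, that $\mathsf{I\Sigma}_m+\forall x\,\mCon^x(T)$ is $m$-consistent. The $m$-consistency of $T^{[1]}$ is strictly weaker. For example, $T=\PA+\neg\mCon(\PA)$ is $m$-consistent and proves uniform reflection for its finite subtheories. So $T^{[1]}$ is equivalent to $T$, whereas $T^\omega$ is inconsistent.
\end{remark}

The next lemma is used in our constructions. The one after it shows how much reflection an $m$-sequence must contain.

\begin{lemma}\label{descent}
Let $U\vdash\EA$, let $\nu$ be a $\Pi_m$ sentence, and let $\alpha_0,\dots,\alpha_K$ be sentences. Suppose $\EA+\nu$ proves $\mCon^l(U)\to\alpha_0$ and proves $\mCon(U+\alpha_k)\to\alpha_{k+1}$ for each $k<K$. Then $\EA+\nu\vdash\mCon^{l+K}(U)\to\alpha_K$.
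\end{lemma}

\begin{proof}
Suppose $\EA+\nu\vdash\mCon^{l+k}(U)\to\alpha_k$. \emph{Reason in $\EA+\nu$.} From $\mCon^{l+k+1}(U)$ we get $\mCon(U+\mCon^{l+k}(U)+\nu)$ by Lemma \ref{basic}(b). Hence $\mCon(U+\alpha_k)$, and so $\alpha_{k+1}$. The lemma follows by an external induction on $k$.
\end{proof}

\begin{lemma}\label{ascent}
Let $(T_n)_{n\in\N}$ be extensions of $T$, and let $i\leq m$.
\begin{enumerate}
\item[(a)] Suppose $T_n\vdash_i\mCon(\varphi)$ whenever $T_{n+1}\vdash\varphi$. Then $T_n\sqsupseteq_iT^{[1]}$ for all $n$.
\item[(b)] Suppose $i\geq2$, and for all $n$ we have $T_n\vdash_i\mCon(T_{n+1})$ and $T_n\sqsupseteq_{i-2}U$. Then $T_n\sqsupseteq_iU^\omega$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction on $k$ that $T_n\vdash_i\mCon^k(F_s)$ for all $n$. Suppose $T_{n+1}+\pi\vdash\mCon^k(F_s)$, where $\pi$ is true and $\Pi_i$. Then $T_{n+1}$ proves $\varphi=F_s\wedge(\pi\to\mCon^k(F_s))$, so $T_n\vdash_i\mCon(\varphi)$. By Lemma \ref{basic}(b), $T_n\vdash_i\mCon(\varphi+\pi)$. Hence $T_n\vdash_i\mCon^{k+1}(F_s)$.

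(b) Suppose inductively that $T_{n+1}+\pi\vdash\mCon^k(U)$, with $\pi$ as before. Since $T_n\vdash_i\mCon(T_{n+1}+\pi)$, we have $T_n\vdash_i\mCon(T_{n+1}+\mCon^k(U))$. The statement $T_{n+1}\sqsupseteq_{i-2}U$ is a true $\Pi_i$ sentence, so Lemma \ref{transfer} gives $T_n\vdash_i\mCon^{k+1}(U)$.
\end{proof}

\subsection{Two Facts about Definability}

The first fact is trivial, but it supplies the $m$-consistency of our sequences.

\begin{lemma}\label{overflow}
If $P\subseteq\N$ is not $\Sigma_{m+1}$, then every $\Pi_{m+1}$ set containing the complement of $P$ meets $P$.
\end{lemma}

\begin{lemma}\label{unique}
In $\N$, every $\Sigma_{k+1}$ relation can be written as $\exists y\,\psi(v,y)$, where $\psi$ is $\Pi_k$ and each $v$ has at most one witness $y$.
\end{lemma}

\begin{proof}
For $k=0$, use least witnesses. For $k>0$, write the relation as $\exists z\,\pi(v,z)$ with $\pi\in\Pi_k$. By induction, write $\neg\pi(v,z)$ as $\exists w\,\psi'(v,z,w)$ with $\psi'\in\Pi_{k-1}$ and unique witnesses. Let $\psi(v,y)$ say that $y=\langle z,w_0,\dots,w_{z-1}\rangle$, that $\pi(v,z)$ holds, and that $\psi'(v,i,w_i)$ holds for all $i<z$.
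\end{proof}

\subsection{The Encodings}

The following definitions are those of \cite{LW}. In all of them, each $T_n$ is required to be an $m$-consistent r.e.\ extension of $T$.

\begin{definition}
A sequence of indices $(T_n)_{n\in\N}$ is a \emph{non-uniform $m$-sequence over $T$} if $T_n\vdash\mCon(T_{n+1})$ for all $n$. A formula $\tau$ \emph{defines} a sequence of indices if $T_n$ is the unique $x$ with $\N\vDash\tau(n,x)$. It defines a \emph{uniform index $m$-sequence over $T$} if, in addition, each $T_n$ proves $\exists x\,\tau(n+1,x)$ and $\forall x(\tau(n+1,x)\to\mCon(x))$.
\end{definition}

\begin{definition}
Given $\tau$, let $T_n=\{z:\N\vDash\tau(n,z)\}$, and let $\rho_\tau(n)$ be the formula
\[\forall x\forall y\Big(x=\bigwedge\{z\leq y:\tau(n,z)\}\to\mCon(x)\Big).\]
Then $\tau$ defines a \emph{slice $m$-sequence over $T$} if each $T_n$ proves $\exists z\,\tau(n+1,z)$ and $\rho_\tau(n+1)$.
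\end{definition}

As in \cite[Theorem 3.4]{LW}, a slice counts as r.e.\ when its set of consequences is r.e.

\section{The Slice Encoding}\label{slices}

\subsection{A Positive Result}

For $m\geq2$, fix a $\Pi_{m+1}$-complete set
\begin{equation}\label{P}
P=\{e:\forall x\exists y\,\psi(e,x,y)\},\qquad\psi\in\Pi_{m-1}.
\end{equation}
By inserting a bounded universal quantifier and applying Lemma \ref{unique}, we arrange two things in $\N$: witnesses $y$ are unique, and if $x$ has no witness, then no larger number has one.

\begin{theorem}\label{slice-pos}
Let $m\geq2$. If $T^{[1]}$ is $m$-consistent, there is a $\Pi_{m-1}$-definable slice $m$-sequence over $T$.
\end{theorem}

\begin{proof}
By the diagonal lemma, there is a formula $\tau(e,n,z)$ which, provably in $\EA$, holds just when $z$ is the sentence $\EA$ or
\[z=\ulcorner F_s\wedge\rho(\dot e,\dot n+1)\wedge\dot s=\dot s\wedge\dot y=\dot y\urcorner\quad\text{for some $s,y$ with }\psi(e,n+s,y).\]
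Here $\rho(e,n)$ is $\rho_\tau(n)$ with the parameter $e$ displayed. Since $s$ and $y$ can be read off from $z$, the formula $\tau$ is $\Pi_{m-1}$ without any use of collection. The antecedent of $\rho$ is then $\Pi_m$, so $\rho$ is $\Pi_{m+1}$.

\begin{claim}
If $e\notin P$, then $\rho(e,0)$ is true.
\end{claim}

Choose $N$ so that the $\Pi_m$ sentence $\nu=\forall x\geq N\,\forall y\,\neg\psi(e,x,y)$ is true. Provably in $\EA+\nu$, slice $N$ is $\{\EA\}$. For each $n<N$, the same theory proves that every conjunction of members of slice $n$ follows from $F_N\wedge\rho(e,n+1)$. So $\EA+\nu$ proves
\[\mCon(F_N)\to\rho(e,N)\qquad\text{and}\qquad\mCon(F_N+\rho(e,n+1))\to\rho(e,n).\]
By Lemma \ref{descent}, $T^{[1]}+\nu\vdash\rho(e,0)$. This theory is $m$-consistent, so the claim follows from Lemma \ref{basic}(c).

By Lemma \ref{overflow}, $\rho(e,0)$ is true for some $e\in P$. For this $e$, slice $n$ is equivalent to $T+\rho(e,n+1)$. It also proves that the next slice contains $\EA$. Slice $0$ is $m$-consistent, and Lemma \ref{basic}(c) passes $m$-consistency from each slice to the next.
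\end{proof}

\subsection{A Negative Result}

\begin{theorem}\label{slice-neg}
Suppose $\tau$ defines a slice $m$-sequence over $T$. If $\tau$ is $\Sigma_{m+1}$, then $T^{[1]}$ is $m$-consistent. If $m\geq2$, then $\tau$ is not $\Sigma_{m-1}$.
\end{theorem}

\begin{proof}
Suppose $\tau$ is $\Sigma_{m+1}$ and $\varphi$ follows from axioms $z_1,\dots,z_l\leq y$ of $T_{n+1}$. The sentences $\tau(n+1,z_j)$ are true and $\Sigma_{m+1}$, so $T_n\vdash_m\tau(n+1,z_j)$. By a finite case distinction, $T_n$ proves that $\bigwedge\{z\leq y:\tau(n+1,z)\}$ exists. Thus $T_n\vdash_m\mCon(\varphi)$. Lemma \ref{ascent}(a) gives $T_0\sqsupseteq_mT^{[1]}$, so $T^{[1]}$ is $m$-consistent.

For $m\geq2$ there is no $\Sigma_{m-1}$-definable slice $m$-sequence over $\mathsf{B\Sigma}_1$, by \cite[Theorem 3.5]{LW}. This covers our case. Indeed, each $T_n$ proves $\mCon(\emptyset)$, where $\emptyset$ is the empty theory. It therefore proves $2\Con(\EA)$, which is equivalent to $\mathsf{I\Sigma}_1$ over $\EA$ \cite{Bek}.
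\end{proof}

These two theorems prove Theorem \ref{main}(3).

\section{The Index Encoding}\label{indices}

\subsection{The Uniform Version}

\begin{theorem}\label{uni}
Let $m\geq2$. If $T^\omega$ is $m$-consistent, there is a $\Pi_m$-definable uniform index $m$-sequence over $T$. Conversely, if there is a $\Sigma_{m+1}$-definable one, then $T^\omega$ is $m$-consistent.
\end{theorem}

\begin{proof}
Take $P$ and $\psi$ as in \eqref{P}. By the diagonal lemma, there is a $\Pi_m$ formula $\tau(e,n,x)$ which, provably in $\EA$, holds just when one of the following does:
\begin{enumerate}
\item $x=(T+\rho(\dot e,\dot n+1))\langle y\rangle$ for some $y$ with $\psi(e,n,y)$;
\item $x=T$ and $\forall y\,\neg\psi(e,n,y)$.
\end{enumerate}
Here $\rho(e,n)$ is the $\Pi_{m+1}$ formula $\forall x(\tau(e,n,x)\to\mCon(x))$. By cases, $\EA$ proves $\exists x\,\tau(e,n,x)$.

If $e\notin P$, choose $N$ such that $\nu=\forall y\,\neg\psi(e,N,y)$ is true. Then $\EA+\nu$ proves $\mCon(T)\to\rho(e,N)$ and $\mCon(T+\rho(e,n+1))\to\rho(e,n)$. By Lemma \ref{descent}, $T^\omega+\nu\vdash\rho(e,0)$, so $\rho(e,0)$ is true. By Lemma \ref{overflow}, $\rho(e,0)$ is also true for some $e\in P$. For that $e$, the formula $\tau$ defines a sequence of indices, because witnesses are unique. Its $n$th member is equivalent to $T+\rho(e,n+1)$, and all members are $m$-consistent by Lemma \ref{basic}(c).

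For the converse, each $\tau(n+1,T_{n+1})$ is a true $\Sigma_{m+1}$ sentence, so $T_n\vdash_m\mCon(T_{n+1})$. Apply Lemma \ref{ascent}(b) with $i=m$ and $U=T$.
\end{proof}

The complexity lower bound is \cite[Theorems 4.2 and 4.3]{LW}. We repeat the argument, since we need it over $\EA$.\footnote{The statement of Theorem 4.3 in \cite{LW} reads $\Sigma_1$, but its proof and the summary table there treat $\Sigma_m$.}

\begin{theorem}[\L{}e\l{}yk--Walsh]\label{lw}
Let $m\geq2$. No $\Sigma_m$ formula defines a uniform index $m$-sequence over $\EA$, or a PPI non-uniform one.
\end{theorem}

\begin{proof}
Suppose $\tau$ does. Let $\theta$ say that whenever $\tau(n,x)$ holds, the theory $x$ proves $\EA$, proves $\exists v\,\tau(\dot n+1,v)$, and proves $\tau(\dot n+1,\dot y)\to\mCon(\dot y)$ for each $y$ with $\tau(n+1,y)$. This is a true $\Pi_m$ sentence. Let $\chi$ be the true sentence $\exists n\exists x(\tau(n,x)\wedge\mCon(x))$.

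\emph{Reason in $\EA+\theta+\chi$.} Take witnesses $n,x$ to $\chi$. By Lemma \ref{basic}(c) there is $y$ with $\tau(n+1,y)$. By Lemma \ref{basic}(b), $x+\theta+\tau(\dot n+1,\dot y)$ is consistent, and it extends $\EA+\theta+\chi$.

So a sound theory proves its own consistency, which is impossible.
\end{proof}

This completes the proof of Theorem \ref{main}(2).

\subsection{The Non-uniform Version}

In the constructions above, $T_n$ delegates to $\tau$ the task of finding $T_{n+1}$. That is no longer allowed. Instead, $T_n$ will assert the $m$-consistency of every member of a recursive family of candidates, and the oracle will choose among them.

\subsubsection{Sound Base Theories}\label{sound}

Let $\rhd$ be an elementary binary relation. A \emph{chain of length $s$ from $a$} is a sequence $a\rhd a_1\rhd\dots\rhd a_s$. Let $B_a$ be the canonical theory consisting of the sentences $F_s$ for which there is a chain of length $s$ from $a$. It always contains $F_0$. By the diagonal lemma, fix a $\Pi_{m+1}$ formula $\rho$ such that, writing $R_a=B_a+\rho(\dot a)$,
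\begin{equation}\label{rho}
\EA\vdash\rho(a)\leftrightarrow\forall b\,\big(a\rhd b\to\mCon(R_b)\big).
\end{equation}

\begin{lemma}\label{chain}
Suppose $a_0\rhd a_1\rhd\cdots$ is an infinite chain and $\rho(a_0)$ is true. Then $(R_{a_{n+1}})_{n\in\N}$ is a non-uniform $m$-sequence over $T$. Each of its members is equivalent to $T$ plus a true $\Pi_{m+1}$ sentence.
\end{lemma}

\begin{proof}
Each $B_{a_n}$ is equivalent to $T$, and $R_{a_n}\vdash\mCon(R_{a_{n+1}})$ by \eqref{rho}. If $\rho(a_n)$ is true, then $R_{a_{n+1}}$ is $m$-consistent, and so $\rho(a_{n+1})$ is true by Lemma \ref{basic}(c).
\end{proof}

A set is a \emph{$\Pi^0_2$ singleton} if it is the only set satisfying some $\Pi^0_2$ formula. Every $0^{(k)}$ is one \cite[\S II.4]{Sacks}. So is every $X\leq_T0'$: if $X=\lim_tX_t$ is a recursive approximation, use the formula $\forall n\forall s\exists t>s\,(Y(n)=X_t(n))$.

Let $\mathrm{Tot}^X=\{e:\Phi^X_e\text{ is total}\}$. If $\mathrm{Tot}^X$ is $\Sigma_{m+1}$, then so is every $\Pi^X_2$ set, and hence also every $\Sigma_2^X$ set. By Post's theorem, therefore,
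\begin{equation}\label{tot}
X''\not\leq_T0^{(m)}\quad\text{implies}\quad\mathrm{Tot}^X\notin\Sigma_{m+1}.
\end{equation}

\begin{theorem}\label{singleton}
Let $T$ be sound, and let $X$ be a $\Pi^0_2$ singleton with $X''\not\leq_T0^{(m)}$. Then $X$ computes a non-uniform $m$-sequence of sound extensions of $T$.
\end{theorem}

\begin{proof}
The condition ``$Y=X$ and $\Phi_e^Y$ is total'' is $\Pi^0_2$ in $e$ and $Y$. Write it as $\forall n\exists s\,\delta(e,n,Y\rst s)$, where $\delta$ is elementary and is preserved when the binary string in its last argument is extended. Put $(e,n,\sigma)\rhd(e,n+1,\sigma')$ when $\sigma'$ properly extends $\sigma$ and $\delta(e,n,\sigma')$ holds. Let $a_e=(e,0,\langle\rangle)$. There is an infinite chain from $a_e$ if and only if $e\in\mathrm{Tot}^X$, and in that case $X$ computes one.

If $\rho(a)$ is false, then some $R_b$ with $a\rhd b$ is unsound. Since $T$ is sound, $\rho(b)$ is false. Repeating this step produces an infinite chain from $a$. So $\rho(a_e)$ is true for all $e\notin\mathrm{Tot}^X$. By \eqref{tot} and Lemma \ref{overflow}, it is true for some $e\in\mathrm{Tot}^X$. Now apply Lemma \ref{chain}.
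\end{proof}

The case $m=2$, $X=0'$ answers the question of Montalb\'an and Shavrukov.

\subsubsection{The General Case}\label{general}

That proof used the soundness of $T$ in an induction along an arbitrary well-founded relation. To reach the optimal hypothesis, we design a relation whose well-founded instances have rank below $\omega\cdot r$. We also need these rank bounds to be verifiable from true $\Pi_m$ sentences.

\begin{theorem}\label{engine}
Suppose $T^{[r]}$ is $m$-consistent.
\begin{enumerate}
\item If $m\leq1$, there is a recursive non-uniform $m$-sequence over $T$.
\item Let $m\geq2$, and let $\psi$ be any $\Pi_{m-1}$ relation for which $P=\{e:\forall x\exists y\,\psi(e,x,y)\}$ is not $\Sigma_{m+1}$. Then there is a non-uniform $m$-sequence over $T$ recursive in $\psi\oplus0^{(m-2)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), let $P$ be any $\Pi_{m+1}$-complete set. Write $m=2r-2+\epsilon$ with $\epsilon\in\{0,1\}$, and
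\[e\in P\iff\forall x_r\exists y_r\cdots\forall x_1\exists y_1\;\delta(e,x_r,y_r,\dots,x_1,y_1).\]
Here $\delta$ is elementary, and $y_1$ does not occur in $\delta$ if $\epsilon=0$. In case (2), we choose this form so that the part after $\forall x_r\exists y_r$ defines $\psi(e,x_r,y_r)$.

For $0\leq j\leq r$, a \emph{task of level $j$} is a pair $c=(u,x)$, where $x$ is a number and $u$ is a tuple $(e,x_r,y_r,\dots,x_{j+1},y_{j+1})$. A task of level $0$ is \emph{true} if $\delta(u)$ holds. A task of level $j\geq1$ is \emph{true} if
\[\forall x_j\geq x\;\exists y_j\,\forall x_{j-1}\exists y_{j-1}\cdots\forall x_1\exists y_1\;\delta(u,x_j,y_j,\dots,x_1,y_1).\]
The latter is a $\Pi_{2j-1+\epsilon}$ condition. For $c=(u,x)$ of positive level, put
\[c^+=(u,x+1),\qquad c[y]=(u^\frown(x,y),0).\]
Then $c$ is true if and only if $c^+$ is true and some $c[y]$ is true.

A \emph{state} is a finite set of tasks whose members of level $0$ are all true. For states $a,b$, put $a\rhd b$ if, for each $c\in a$ of positive level, $b$ contains $c^+$ and contains $c[y]$ for some $y$. This relation is elementary. Form $B_a$, $\rho$ and $R_a$ from it as in \S\ref{sound}. Let $A(c)$ be the formula saying that $\rho(a)$ holds for every state $a$ containing $c$.

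\begin{claim}
If $c$ is a false task of level $j\geq1$, then $T^{[j]}\vdash_{2j-2+\epsilon}A(c)$.
\end{claim}

We use induction on $j$. Let $c=(u,x)$. Choose $z\geq x$ such that $(u,z)[y]$ is false for every $y$. Put $K=z-x$ and $c_k=(u,z-k)$ for $k\leq K$. Thus $c_{k+1}^+=c_k$ and $c_K=c$. We will find a theory $U\vdash\EA$ and a true $\Pi_{2j-2+\epsilon}$ sentence $\nu$ such that:
\begin{enumerate}
\item[(i)] $\EA+\nu\vdash\mCon(U)\to A(c_0)$;
\item[(ii)] for each $k\leq K$, $\EA+\nu$ proves that $U\sqsupseteq_0B_b$ for all states $b$ containing $c_k$;
\item[(iii)] $T^{[j]}\vdash\mCon^{K+1}(U)$.
\end{enumerate}

To see that this suffices, fix $k<K$ and \emph{reason in $\EA+\nu+\mCon(U+A(c_k))$.} Suppose $c_{k+1}\in a$ and $a\rhd b$. Then $c_k\in b$, so $U+A(c_k)$ proves $\rho(\dot b)$ by provable $\Sigma_1$-completeness. By (ii) it extends $R_b$, whence $\mCon(R_b)$. So $A(c_{k+1})$ holds.

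Now (i) and Lemma \ref{descent} give $\EA+\nu\vdash\mCon^{K+1}(U)\to A(c)$, and (iii) gives the claim. It remains to find $U$ and $\nu$.

\emph{The case $j=1$.} Let $U=F_K$. If $\epsilon=1$, let $\nu$ be $\forall y\,\neg\delta(u,z,y)$. If $\epsilon=0$, let $\nu$ be the elementary sentence $\neg\delta(u,z)$. Provably in $\EA+\nu$, no state contains any $c_0[y]$, so a state containing $c_0$ has no $\rhd$-successor. This gives (i). It also shows that chains from a state containing $c_k$ have length at most $k$, which gives (ii). Condition (iii) holds by the definition of $T^{[1]}$.

\emph{The case $j\geq2$.} Let $U=T^{[j-1]}$ and $i=2j-4+\epsilon$. Let $\nu$ be the sentence
\[\forall y\,\big(U\vdash_iA(c_0[\dot y])\big)\;\wedge\;\forall b\,\big(U\sqsupseteq_0B_b\big).\]
It is $\Pi_{i+2}$. Its first conjunct is true by the induction hypothesis, and its second because $U$ extends $T$. Conditions (ii) and (iii) are immediate. For (i), \emph{reason in $\EA+\nu+\mCon(U)$.} Suppose $c_0\in a$ and $a\rhd b$. Then $c_0[y]\in b$ for some $y$, so $U\vdash_i\rho(\dot b)$. Hence $U\sqsupseteq_iR_b$, and $\mCon(R_b)$ follows from Lemma \ref{transfer}. This finishes the proof of the claim.

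Let $a_e$ be the state whose only member is the level $r$ task $((e),0)$. This task is true exactly when $e\in P$. If $e\notin P$, the claim gives $T^{[r]}\vdash_m\rho(a_e)$. Since $T^{[r]}$ is $m$-consistent, $\rho(a_e)$ is then true. By Lemma \ref{overflow}, $\rho(a_e)$ is true for some $e\in P$.

Starting from this $a_e$, we build an infinite chain of states consisting of true tasks. To obtain the next state, replace each $c$ of positive level by $c^+$ and $c[y]$, where $y$ is least such that $c[y]$ is true, and discard the tasks of level $0$. If $m\leq1$, then $r=1$, every $c[y]$ has level $0$, and the chain is recursive. Suppose $m\geq2$. When $c$ has level $r$, the truth of $c[y]$ is decided by $\psi$. Otherwise $c[y]$ has level at most $r-2$, so its truth is elementary or $\Pi_{m-3}$ and is decided by $0^{(m-2)}$. Lemma \ref{chain} now yields the required sequence.
\end{proof}

\subsubsection{A Negative Result}

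\begin{theorem}\label{necessary}
If $(T_n)_{n\in\N}$ is a non-uniform $m$-sequence over $T$, of any complexity, then $T_n\sqsupseteq_mT^{[r]}$ for all $n$. In particular, $T^{[r]}$ is $m$-consistent.
\end{theorem}

\begin{proof}
If $T_{n+1}\vdash\varphi$, then $\EA\vdash\mCon(T_{n+1})\to\mCon(\varphi)$. So Lemma \ref{ascent}(a) gives $T_n\sqsupseteq_0T^{[1]}$ for all $n$. Applying Lemma \ref{ascent}(b) with $i=2,4,\dots,2r-2$ gives $T_n\sqsupseteq_{2j-2}T^{[j]}$ for all $n$ and all $j\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose $T^{[r]}$ is $m$-consistent. Theorem \ref{engine}, applied to \eqref{P}, gives a $0^{(m-1)}$-recursive sequence $(T_n)_{n\in\N}$. Its graph is $\Sigma_m$. By Lemma \ref{unique}, write $T_n=x$ as $\exists y\,\pi(n,x,y)$ with $\pi\in\Pi_{m-1}$ and unique witnesses. Replace $T_n$ by $T_n\langle y\rangle$, where $y$ is the witness. Padding preserves theorems, provably in $\EA$, so the result is still a non-uniform $m$-sequence. Its graph is $\Pi_{m-1}$.

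Next, if $\tau$ defines a sequence of indices, then
\[\tau^*(n,x):=\tau(n,x)\vee\big(x=0\wedge\forall v\,\neg\tau(n,v)\big)\]
defines the same sequence and is PPI by pure logic. If $\tau$ is $\Pi_{m-1}$, then $\tau^*$ is $\Pi_m$. This gives the existence claim for PPI sequences. If $\tau$ is $\Sigma_{m-1}$, then $\tau^*$ is $\Sigma_m$. So Theorem \ref{lw} yields both restrictions on $\Gamma$. The condition on $T$ is necessary by Theorem \ref{necessary}.
\end{proof}

No earlier stage of the progression can replace $T^{[r]}$.

\begin{proposition}\label{sharp}
Let $m\geq2$ and $k\in\N$. There is a finitely axiomatized $T\vdash\EA$ such that $T^{[r-1]}+\mCon^k(T^{[r-1]})$ is $m$-consistent, but there is no non-uniform $m$-sequence over $T$.
\end{proposition}

\begin{proof}
Let $V$ be the sound theory $\EA^{[r-1]}+\mCon^k(\EA^{[r-1]})$. Let $\sigma=\neg\mCon(V)$ and $T=\EA+\sigma$. In a non-uniform $m$-sequence over $T$, we would have $T_0\sqsupseteq_m\EA^{[r]}$ by Theorem \ref{necessary}. Then $T_0\vdash_m\mCon(V)$ and $T_0\vdash\sigma$, contrary to $m$-consistency.

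Since $\sigma$ is $\Sigma_{m+1}$, Lemma \ref{basic}(b) and induction on $l$ give $T\vdash\mCon^l(\EA)\to\mCon^l(F_s)$. Hence $\EA^{[1]}+\sigma\sqsupseteq_0T^{[1]}$. Suppose that $j<r$ and $\EA^{[j]}+\sigma\sqsupseteq_{2j-2}T^{[j]}$, and let $\nu$ be the true $\Pi_{2j}$ sentence saying so. The same induction, now also using Lemma \ref{transfer}, gives
\[\EA+\sigma+\nu\vdash\mCon^l(\EA^{[j]})\to\mCon^l(T^{[j]})\qquad\text{for every }l.\]
Thus $\EA^{[j+1]}+\sigma\sqsupseteq_{2j}T^{[j+1]}$. For $j=r-1$, the displayed implication shows that $V+\sigma\sqsupseteq_mT^{[r-1]}+\mCon^k(T^{[r-1]})$. Finally, $V+\sigma$ is $m$-consistent, as noted after Lemma \ref{basic}.
\end{proof}

For these theories $T^\omega$ is $m$-consistent. So they carry uniform sequences of both kinds, but no non-uniform sequence.

\subsection{The Remaining Cases}\label{remaining}

\begin{proposition}
Let $m\leq1$. If $T^{[1]}$ is $m$-consistent, there are $\Sigma_0$-definable $m$-sequences over $T$ of all the kinds considered above. Conversely, $T^{[1]}$ is $m$-consistent if there is a non-uniform $m$-sequence over $T$, or a $\Sigma_{m+1}$-definable uniform one in either encoding.
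\end{proposition}

\begin{proof}
Pad the recursive sequence of Theorem \ref{engine}(1) to get a sequence $(T_n)_{n\in\N}$ with elementary graph. Let $\tau(n,x)$ say that $x$ is the least number paired with $n$ in this graph. For each $n$, $\EA\vdash\forall x(\tau(n,x)\leftrightarrow x=T_n)$. So $\tau$ is both uniform and PPI non-uniform. For slices, let slice $n$ consist of the sentences $x\rst s\wedge\underline x=\underline x\wedge\underline s=\underline s$ with $\tau(n,x)$ and $s$ arbitrary.

The converse follows from Theorems \ref{necessary} and \ref{slice-neg} and, for uniform indices, from Lemma \ref{ascent}(a) with $i=m$.
\end{proof}

Beyond $\Sigma_{m+1}$, an $m$-consistent theory can be mistaken about which theory comes next. The uniform notions then admit constant sequences.

\begin{proposition}
Let $m\geq0$ and $\Gamma\supseteq\Pi_{m+1}$. In either encoding, there is a $\Gamma$-definable uniform $m$-sequence over $T$ if and only if $U=T+\mCon(\emptyset)$ is $m$-consistent.
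\end{proposition}

\begin{proof}
The first member of such a sequence proves $\exists x\,\mCon(x)$, so it extends $U$.

Conversely, if $U$ is $m$-consistent, so is $V=U+\neg\mCon(U)$. Write $\neg\mCon(U)$ as $\exists y\,\chi(y)$ with $\chi\in\Pi_m$. For indices, let $\tau(n,x)$ say that either $x=V$ and $\mCon(U)$, or $x=\emptyset\langle y\rangle$ for some $y$ with $\chi(y)$. For slices, let $\tau(n,z)$ say that either $z=\top$, or $\mCon(U)$ and $z$ has the form $V\rst s\wedge\underline s=\underline s$. Both formulas are $\Pi_{m+1}$, and both present the constant sequence $V$. In both cases $V$ proves that $\tau(n+1,\cdot)$ is inhabited and describes only logically trivial theories. It also proves $\mCon(\emptyset)$.
\end{proof}

\section{Turing Degrees}\label{turing}

In this section $m\geq2$ and all sequences are non-uniform. Put $Z=0^{(m-2)}$ and $X_i=Z\oplus W_i^Z$. For $m=2$, the degrees of the $X_i$ are the r.e.\ degrees.

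\begin{theorem}\label{degrees}
\leavevmode
\begin{enumerate}
\item If $X''\leq_T0^{(m)}$, there is a true sentence $\theta$ such that $X$ computes no $m$-sequence over $\EA+\theta$.
\item If $X_i''\not\leq_T0^{(m)}$, then $X_i$ computes an $m$-sequence over every $T$ that has one.
\item If there is an $m$-sequence over $T$, then one is computed by some $X_i$ with $X_i'\equiv_TZ'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider the following statement about $\varphi$ and $x$: there is an $X$-recursive sequence of theories, beginning with $x$, in which each member proves $\EA\wedge\varphi$ and proves the $m$-consistency of its successor. We do not ask that the theories be $m$-consistent. This statement is $\Sigma^X_3$, so it is defined in $\N$ by a $\Sigma_{m+1}$ formula $Q(\varphi,x)$. Let $\theta$ be the sentence
\[\forall\varphi\forall x\Big(Q(\varphi,x)\to(x\vdash\EA\wedge\varphi)\wedge\exists y\big(Q(\varphi,y)\wedge(x\vdash\mCon(\dot y))\big)\Big).\]
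It is true, since we can shift any such sequence by one place. Let $\chi$ be $\exists x(Q(\ulcorner\theta\urcorner,x)\wedge\mCon(x))$.

\emph{Reason in $\EA+\theta+\chi$.} Take a witness $x$ to $\chi$, and take $y$ as provided by $\theta$. By Lemma \ref{basic}(b), $x+Q(\ulcorner\theta\urcorner,\dot y)$ is consistent. It extends $\EA+\theta+\chi$.

By the second incompleteness theorem, $\EA+\theta+\chi$ is inconsistent. So $\chi$ is false, as required.

(2) Let $(X_{i,t})_{t\in\N}$ be an increasing $Z$-recursive approximation to $X_i$. Let $\psi(e,x,y)$ say that $y=\langle\sigma,s\rangle$, that $\Phi_e^\sigma(x)$ converges within $s$ steps, and that $\sigma$ is an initial segment of $X_{i,t}$ for all $t\geq s$. This relation is $\Pi_1^Z$, hence $\Pi_{m-1}$. It is also $X_i$-recursive, since the last clause says that $\sigma$ is an initial segment of both $X_{i,s}$ and $X_i$. Moreover $\{e:\forall x\exists y\,\psi(e,x,y)\}=\mathrm{Tot}^{X_i}$, which is not $\Sigma_{m+1}$ by \eqref{tot}. Apply Theorems \ref{necessary} and \ref{engine}.

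(3) Let $C$ be the set of $i$ such that $X_i$ computes an $m$-sequence over $T$. Then $i\in C$ if and only if there is an $e$ for which $\Phi_e^{X_i}$ is total, each of its values extends $T$ and proves the $m$-consistency of the next value, and its first value is $m$-consistent. The last condition is $\Pi_{m+1}$. The others are $\Pi_2^{X_i}$, and so $\Pi_3^Z=\Pi_{m+1}$, uniformly in $i$. Thus $C$ is $\Sigma_{m+2}$.

Let $S$ be a complete set in $\Sigma_{m+2}=\Sigma_3^{Z'}$. We use two classical theorems in relativized form. By Rogers' theorem on index sets \cite[\S IV.3]{Soare}, there is a recursive $h$ such that $Z'\oplus W^{Z'}_{h(n)}$ is Turing equivalent to $Z'$ when $n\in S$, and to $Z''$ when $n\notin S$. By the uniform Sacks jump theorem \cite[\S VIII.3]{Soare}, there is a recursive $g$ with $X_{g(n)}'\equiv_TZ'\oplus W^{Z'}_{h(n)}$.

If $n\notin S$, then $X_{g(n)}''\equiv_T0^{(m+1)}$, so $g(n)\in C$ by (2). The $\Sigma_{m+2}$ set $g^{-1}(C)$ therefore contains the complement of $S$. It cannot equal that complement, so $g(n)\in C$ for some $n\in S$. For this $n$ we have $X_{g(n)}'\equiv_TZ'$.
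\end{proof}

Combining part (1) with Theorem \ref{singleton}, we see that a $\Pi^0_2$ singleton $X$ computes an $m$-sequence over every sound r.e.\ extension of $\EA$ if and only if $X''\not\leq_T0^{(m)}$. For $m=2$, this equivalence and part (3) give Theorem \ref{intro-degrees}.

\end{document}
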